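\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Ladder heights in a semigroup]{Harmonic functions and ladder heights in a semigroup: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three theorems of Ignatiouk-Robert on random walks killed outside a semigroup, under the original hypotheses. They concern the functional equation of positive harmonic functions, the renewal function $V$ of the ladder height process, and the uniqueness of the harmonic function when the lifetime is not integrable. All properties of $V$ come from one identity between generating functions. The functional equation comes from Harnack's inequality, applied near the infimum or the supremum of a ratio. No Martin boundary, minimal harmonic function or coupling is needed. We also obtain the application to convex cones without large deviation theorems, under weaker assumptions.
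\end{abstract}

\maketitle

\section{Introduction}

Let $(X(t))$ be a random walk on a countable group, killed at the time $\tau_\vartheta$ when it leaves a semigroup $E$ with identity $e$. To condition this walk to stay in $E$, one needs its positive harmonic functions and the behavior of the ratios $\P_x(\tau_\vartheta>n)/\P_e(\tau_\vartheta>n)$.

On a half-line, both questions are handled by the renewal function of the ladder heights, see Spitzer~\cite{Spitzer}, Feller~\cite{Feller} and Bertoin and Doney~\cite{BD}. For centered walks in cones, under moment conditions, Denisov and Wachtel~\cite{DW} constructed a harmonic function and found the limit of the ratios. Uniqueness is proved in Duraj, Raschel, Tarrago and Wachtel~\cite{DRTW}. These works rest on Brownian approximation.

Ignatiouk-Robert~\cite{IR} defined a ladder height process and a renewal function $V$ in a general semigroup, and proved Theorems~\ref{th1}--\ref{th3} below with no moment condition. Her proof of Theorem~\ref{th1} studies the translates of minimal harmonic functions and then applies the Poisson--Martin representation. Her proof of Theorem~\ref{th2} depends on a functional equation for $V$, obtained by coupling two ladder processes and identifying two potentials through a multiple series expansion. The sequel~\cite{IR2} quotes Theorem~\ref{th2} and applies it to walks with drift. We know of no other proof of these theorems in the same generality. (Numbering and comparisons refer to the arXiv version of~\cite{IR}.)

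The purpose of this paper is to replace both arguments by direct ones.

For Theorem~\ref{th2} we discount time by a factor $s<1$. The generating function $g_s(x)=\sum_n s^n\P_x(\tau_\vartheta>n)$ is bounded, so the linear equations it satisfies can be solved by iteration with no remainder. This gives $g_s=g_s(e)V_s$, where $V_s$ is a power series in $s$ with non-negative coefficients and $V_1=V$. The equations for $V$ follow as $s\uparrow1$, and the lower bound on the ratios follows by comparing coefficients.

For Theorem~\ref{th1} we work with an arbitrary harmonic function $h$. If $\beta$ is the infimum of $h(x\star u)/h(x)$, then $h(\,\cdot\star u)-\beta h$ is non-negative and superharmonic. By Harnack's inequality, if it is small compared with $h$ at some point, it stays small for any fixed number of steps along $u$. Over these steps $h$ behaves like a geometric sequence of ratio $\beta$, and slow variation of the hitting probabilities forces $\beta\geq1$. The same argument with a supremum gives the opposite bound.

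Several ingredients are borrowed. The definitions and the deduction of Theorem~\ref{th3} from the other two theorems come from~\cite{IR}. Discounting is the usual device of Wiener--Hopf theory~\cite{Spitzer,Feller}, and the undiscounted form of our equation~\eqref{eq-renewal} appears as an inequality in \cite[Lemma~6.5]{IR}. Turning a lower bound on the ratios into a limit by harmonicity is an idea of~\cite{BD}, also used in~\cite{IR}. Our extremal argument is a multiplicative relative of the classical elementary proof that bounded harmonic functions on $\Z^d$ are constant, in which one nearly maximizes $h(x+u)-h(x)$, see~\cite[Chapter~1]{DY}.

The three theorems are proved in Sections~\ref{sec-th1}--\ref{sec-th3}. Sections~\ref{sec-appl} and~\ref{sec-prop}, on which these proofs do not depend, check the slow variation hypothesis for walks in $\Z^d$.

\section{Preliminaries}

The model for our key identity is one-dimensional. Let $(S(t))$ be a random walk on $\Z$, let $\tau$ be its exit time from $\Z_+$, and let $0=t_0<t_1<\cdots$ be its strict descending ladder epochs. Cutting the path at these epochs gives, for $x\geq0$ and $0\leq s<1$,
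\be\label{eq-1d}
\sum_{n\geq0}s^n\P_x(\tau>n)=\Bigl(\sum_{n\geq0}s^n\P_0(\tau>n)\Bigr)\sum_{k\geq0}\E_x\bigl(s^{t_k};\,t_k<\infty,\ S(t_k)\geq0\bigr).
\ee
At $s=1$ the last sum is the renewal function. Lemma~\ref{lem-key} will extend~\eqref{eq-1d} to semigroups.

From now on $(X(t))$ is a Markov chain on a countable set $E$ with substochastic transition matrix $P=(p(x,y))$. The missing mass goes to an absorbing state $\vartheta$, reached at time $\tau_\vartheta$. Matrices act on functions on $E$, and $\1$ is the function equal to one, so that $P^n\1(x)=\P_x(\tau_\vartheta>n)$. Put
\[
G=\sum_{n\geq0}P^n,\qquad Q(x,y)=\P_x\bigl(X(t)=y\text{ for some }t\geq1\bigr).
\]
The chain is \emph{irreducible} if $Q(x,y)>0$ for all $x,y\in E$. A function $f:E\to\R_+$ is \emph{superharmonic} if $Pf\leq f$, \emph{harmonic} if $Pf=f$ and $f\not\equiv0$, and a \emph{potential} if $f=G\varphi$ for some $\varphi\geq0$.

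We need two standard facts, Harnack's inequality and the Riesz decomposition (see~\cite{Woess}).

\begin{lemma}\label{lem-harnack}
If $f:E\to[0,\infty]$ and $Pf\leq f$, then $f(x)\geq Q(x,y)f(y)$ for all $x,y\in E$. In particular, for an irreducible chain, $f$ is finite everywhere if it is finite at one point, and zero everywhere if it is zero at one point.
\end{lemma}

\begin{proof}
Set $f(\vartheta)=0$ and stop the bounded supermartingale $\min\{f(X(t)),M\}$ at the first visit to $y$ after time $0$. Then let $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem-riesz}
Let $K$ be a non-negative matrix on $E$, and let $f,\varphi:E\to\R_+$ satisfy $f=\varphi+Kf$. Then $K^nf$ decreases to a function $f_\infty$ with $Kf_\infty=f_\infty$, and
\[
f=\sum_{n\geq0}K^n\varphi+f_\infty .
\]
If $f$ is bounded and $K\1\leq s\1$ for some $s<1$, then $f_\infty=0$.
\end{lemma}

\begin{proof}
Iteration gives $f=\sum_{j<n}K^j\varphi+K^nf$, and $Kf_\infty=f_\infty$ by dominated convergence. In the last case, $K^nf\leq s^n\sup f$.
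\end{proof}

\section{Main results}

We keep the hypotheses and notation of~\cite{IR}. The first theorem involves a single translation.

{\em
\begin{enumerate}
\item[(A0)] The chain $(X(t))$ is irreducible and transient on $E$.
\item[(A1)] $E$ is a subset of a group $({\mathcal E},\star)$.
\item[(A2)] The element $u\in E$ satisfies $E\star u\subset E$ and $p(x\star u,y\star u)\geq p(x,y)$ for all $x,y\in E$.
\end{enumerate}
}

Let $T_u\varphi(x)=\varphi(x\star u)$, and let $A_u$ be the matrix with entries
\[
a_u(x,y)=\begin{cases}p(x\star u,y)-p(x,y\star u^{-1})&\text{if }y\in E\star u,\\ p(x\star u,y)&\text{if }y\in E\setminus (E\star u).\end{cases}
\]
By (A2) these entries are non-negative, and by construction
\be\label{eq-comm}
T_uP=PT_u+A_u .
\ee

\begin{defi}
Write $u^{\star n}$ for the $n$-th power of $u$. The hitting probabilities are slowly varying along $u$ if $\frac1n\log Q(x,x\star u^{\star n})$ and $\frac1n\log Q(x\star u^{\star n},x)$ both tend to $0$ as $n\to\infty$, uniformly in $x\in E$.
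\end{defi}

\begin{theorem}\label{th1}
Assume (A0)--(A2), and that the hitting probabilities are slowly varying along $u$. Then every harmonic function $h$ satisfies
\[
h(x\star u)=h(x)+GA_uh(x),\qquad x\in E.
\]
\end{theorem}

For the other two theorems, all translations are allowed.

{\em
\begin{enumerate}
\item[(B1)] $E$ is a subsemigroup of a group $({\mathcal E},\star)$ and contains the identity $e$.
\item[(B2)] $p(x\star u,y\star u)\geq p(x,y)$ for all $x,y,u\in E$.
\end{enumerate}
}

Define a non-negative matrix $P_H$ on $E$ by $P_H\varphi(x)=GA_x\varphi(e)$.

\begin{lemma}\label{lem-sub}
Under (A0), (B1) and (B2), the matrix $P_H$ is substochastic.
\end{lemma}

\begin{proof}
By~\eqref{eq-comm}, $A_x\1=T_xP\1-P\1\leq\1-P\1$. The series $G(\1-P\1)$ telescopes and is at most $\1$.
\end{proof}

\begin{defi}
The ladder height process $(H_n)$ is the Markov chain with transition matrix $P_H$, the missing mass being sent to $\vartheta$. If ${\mathcal T}_\vartheta$ is its absorption time, the renewal function is
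\[
V(x)=\E_x({\mathcal T}_\vartheta)=\sum_{n\geq0}P_H^n\1(x),\qquad x\in E.
\]
\end{defi}

\begin{theorem}\label{th2}
Assume (A0), (B1) and (B2).
\begin{enumerate}
\item[(i)] The process $(H_n)$ is transient on $E$.
\item[(ii)] $V$ is finite, $V(e)=1$, and $V(x\star u)=V(x)+GA_uV(x)$ for all $x,u\in E$.
\item[(iii)] If $\E_e(\tau_\vartheta)=\infty$, then $V$ is harmonic for $(X(t))$ and
\[
\lim_{n\to\infty}\frac{\P_x(\tau_\vartheta>n)}{\P_e(\tau_\vartheta>n)}=V(x),\qquad x\in E.
\]
\item[(iv)] If $\E_e(\tau_\vartheta)<\infty$, then $V$ is a potential for $(X(t))$ and
\[
V(x)=\frac{\E_x(\tau_\vartheta)}{\E_e(\tau_\vartheta)}\leq\liminf_{n\to\infty}\frac{\P_x(\tau_\vartheta>n)}{\P_e(\tau_\vartheta>n)},\qquad x\in E.
\]
\end{enumerate}
\end{theorem}

By irreducibility, $\E_x(\tau_\vartheta)$ is finite for all $x$ or for none, so the choice of $e$ in (iii) and (iv) is immaterial.

\begin{theorem}\label{th3}
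Assume (A0), (B1) and (B2), and that the hitting probabilities are slowly varying along every $u\in E$. Let $h$ be harmonic for $(X(t))$. Then $h$ is superharmonic for $(H_n)$, and
\[
h=h(e)V+\tilde h,\qquad\text{where}\quad\tilde h(x)=\lim_{n\to\infty}\E_x\bigl(h(H_n);\,{\mathcal T}_\vartheta>n\bigr)
\]
satisfies $P_H\tilde h=\tilde h$. If $\E_e(\tau_\vartheta)=\infty$, then $\tilde h\equiv0$ and $h=h(e)V$. If $\E_e(\tau_\vartheta)<\infty$, then $\tilde h\not\equiv0$.
\end{theorem}

\section{Application to a homogeneous random walk}\label{sec-appl}

Let $\mu$ be a probability measure on $\Z^d$, let $E\subset\Z^d$, and let $p(x,y)=\mu(y-x)$ for $x,y\in E$. Consider the following conditions.

{\em
\begin{enumerate}
\item[(C0)] The killed walk $(X(t))$ is irreducible and transient on $E$.
\item[(C1)] $0\in E$, $E+E\subset E$ and $E-E=\Z^d$.
\item[(C2)] $R(\alpha)=\sum_x\mu(x)e^{\langle\alpha,x\rangle}$ belongs to $(1,\infty]$ for every $\alpha\in\R^d\setminus\{0\}$.
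\end{enumerate}
}

Condition (C1) holds when $E$ is the set of lattice points of a closed convex cone with non-empty interior. Given (C0) and (C1), condition (C2) holds for every centered walk, by Jensen's inequality.

\begin{prop}\label{prop-slow}
Under (C0)--(C2), the hitting probabilities are slowly varying along every $u\in E$.
\end{prop}

This contains \cite[Proposition~4.1]{IR}, where $E$ comes from a cone and any two points must be joined by a path whose length is at most a constant times their distance. Since (C0) and (C1) imply (A0), (B1) and (B2), we obtain the following.

\begin{cor}
Under (C0)--(C2), the conclusions of Theorems~\ref{th1}--\ref{th3} hold. In particular, if $\E_0(\tau_\vartheta)=\infty$, the harmonic functions of $(X(t))$ are exactly the positive multiples of $V$.
\end{cor}

\section{Proof of Theorem~\ref{th1}}\label{sec-th1}

\subsection{Preliminary estimates}
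Write $T=T_u$ and
\[
c_n=\inf_{x\in E}\min\bigl\{Q(x,x\star u^{\star n}),\,Q(x\star u^{\star n},x)\bigr\}.
\]
The hypothesis means that $c_n^{1/n}\to1$. Fix $N$ such that $c_n>0$ for $n\geq N$. By Lemma~\ref{lem-harnack}, every superharmonic $f$ satisfies
\be\label{eq-cn}
c_nf\leq T^nf\leq c_n^{-1}f,\qquad n\geq N.
\ee
By~\eqref{eq-comm}, $PTf\leq TPf\leq Tf$, so $Tf$ is superharmonic too. Hence $c_NTf\leq T^{N+1}f\leq c_{N+1}^{-1}f$, that is, $Tf\leq Cf$ with $C=(c_Nc_{N+1})^{-1}$ (compare \cite[Lemma~5.3]{IR}).

For $0\leq\lambda\leq C$, the operator $L_{n,\lambda}=\sum_{j=0}^{n-1}\lambda^{n-1-j}T^j$ preserves order. For every function $h$ and every superharmonic $f$,
\be\label{eq-tel}
T^nh-\lambda^nh=L_{n,\lambda}(Th-\lambda h)\qquad\text{and}\qquad L_{n,\lambda}f\leq nC^{n-1}f .
\ee

\subsection{Proof of Theorem~\ref{th1}}
Let $h$ be harmonic. It is strictly positive by Lemma~\ref{lem-harnack}. By~\eqref{eq-comm} we have $Th=A_uh+PTh$, so Lemma~\ref{lem-riesz} gives
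\[
Th=GA_uh+k,\qquad k=\lim_nP^nTh,\qquad Pk=k .
\]
We must show that $k=h$.

\smallskip
\emph{Lower bound.} Let $\beta=\inf(Th/h)\in[0,C]$. The function $f=Th-\beta h$ is non-negative and superharmonic, and $\inf(f/h)=0$. By~\eqref{eq-cn} and~\eqref{eq-tel}, for $n\geq N$,
\[
(c_n-\beta^n)h\leq T^nh-\beta^nh=L_{n,\beta}f\leq nC^{n-1}f .
\]
Divide by $h$ and take the infimum over $E$, with $n$ fixed. This gives $\beta^n\geq c_n$ for all $n\geq N$, so $\beta\geq1$. Thus $Th\geq h$, and $k=\lim_nP^nTh\geq h$.

\smallskip
\emph{Upper bound.} Let $\gamma=\sup(k/h)$. Since $k\leq Th\leq Ch$, we have $\gamma\leq C$. The function $f=\gamma h-k$ is non-negative, $Pf=f$, $\inf(f/h)=0$ and $\gamma h-Th\leq f$. By~\eqref{eq-cn} and~\eqref{eq-tel}, for $n\geq N$,
\[
(\gamma^n-c_n^{-1})h\leq\gamma^nh-T^nh=L_{n,\gamma}(\gamma h-Th)\leq nC^{n-1}f .
\]
As before, $\gamma^n\leq c_n^{-1}$ for all $n\geq N$, so $\gamma\leq1$. Thus $k\leq h$. \qed

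\section{Proof of Theorem~\ref{th2}}\label{sec-th2}

\subsection{The discounted renewal function}
For $0\leq s\leq1$ put
\[
G_s=\sum_{n\geq0}s^nP^n,\qquad g_s=G_s\1,\qquad K_s\varphi(x)=sG_sA_x\varphi(e),\qquad V_s=\sum_{n\geq0}K_s^n\1 .
\]
Then $g_1(x)=\E_x(\tau_\vartheta)$, $K_1=P_H$ and $V_1=V$. All entries of $G_s$, $g_s$, $K_s$ and $V_s$ are power series in $s$ with non-negative coefficients. As $s\uparrow1$ they therefore increase to their values at $s=1$, finite or not.

\begin{lemma}\label{lem-key}
For $0\leq s<1$ and $u\in E$,
\be\label{eq-key}
T_ug_s=g_s+sG_sA_ug_s\qquad\text{and}\qquad g_s=g_s(e)V_s .
\ee
\end{lemma}

\begin{proof}
The function $g_s$ is bounded, and $g_s=\1+sPg_s$. Applying $T_u$ and using~\eqref{eq-comm}, we get
\[
T_ug_s=(\1+sA_ug_s)+sP\,T_ug_s .
\]
Lemma~\ref{lem-riesz} with $K=sP$ gives the first identity. Evaluated at the point $e$ with $u=x$, it reads
\be\label{eq-renewal}
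g_s(x)=g_s(e)+K_sg_s(x),\qquad x\in E.
\ee
By Lemma~\ref{lem-sub}, $K_s\1\leq sP_H\1\leq s\1$. So Lemma~\ref{lem-riesz} with $K=K_s$ gives the second identity.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}
By Lemma~\ref{lem-key}, $V_s=g_s/g_s(e)$ for $s<1$. Dividing the equations for $g_s$ by $g_s(e)$, we obtain
\[
V_s(e)=1,\qquad V_s=\frac{\1}{g_s(e)}+sPV_s,\qquad T_uV_s=V_s+sG_sA_uV_s .
\]
Let $s\uparrow1$. With the convention $1/\infty=0$, monotone convergence gives
\be\label{eq-V}
V(e)=1,\qquad V=\frac{\1}{\E_e(\tau_\vartheta)}+PV,\qquad T_uV=V+GA_uV .
\ee
In particular $PV\leq V$, so $V$ is finite by Lemma~\ref{lem-harnack}. This proves (ii). It also proves (i), since $(H_n)$ spends a finite expected time in $E$. If $\E_e(\tau_\vartheta)=\infty$, then $V$ is harmonic by~\eqref{eq-V}. Otherwise $V=\lim_{s\uparrow1}g_s/g_s(e)=G\1/\E_e(\tau_\vartheta)$, which is a potential and has the value stated in (iv).

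It remains to treat the ratios. Put $q_n=P^n\1$ and $f_n=q_n/q_n(e)$; irreducibility ensures $q_n(e)>0$. Write $V_s=\sum_{j\geq0}s^jv_j$ with $v_j\geq0$, so that $W_n=v_0+\dots+v_n$ increases to $V$. Compare the coefficients of $s^n$ in $g_s=g_s(e)V_s$. Since $q_n(e)$ is non-increasing in $n$,
\[
q_n=\sum_{j=0}^nq_{n-j}(e)\,v_j\geq q_n(e)W_n .
\]
Thus $f_n\geq W_n$ and $\liminf_nf_n\geq V$, which completes (iv).

Suppose finally that $\E_e(\tau_\vartheta)=\infty$, so that $PV=V$. Given $x\in E$, choose $m$ with $P^m(e,x)>0$. Since $P^mq_n=q_{n+m}\leq q_n$, we have $P^mf_n(e)\leq1$. Hence
\[
0\leq P^m(e,x)\bigl(f_n(x)-W_n(x)\bigr)\leq P^m(f_n-W_n)(e)\leq1-P^mW_n(e).
\]
By monotone convergence, the right-hand side tends to $1-P^mV(e)=0$. Therefore $f_n(x)\to V(x)$, which completes (iii). \qed

\section{Proof of Theorem~\ref{th3}}\label{sec-th3}

Theorem~\ref{th1}, evaluated at the point $e$ with $u=x$, gives $h(x)=h(e)+P_Hh(x)$ for all $x\in E$. So $h$ is superharmonic for $(H_n)$. Lemma~\ref{lem-riesz} with $K=P_H$ gives $h=h(e)V+\tilde h$, where $\tilde h=\lim_nP_H^nh\geq0$ and $P_H\tilde h=\tilde h$. By~\eqref{eq-V},
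\[
\tilde h(e)=0\qquad\text{and}\qquad P\tilde h=\tilde h+\frac{h(e)}{\E_e(\tau_\vartheta)}\,\1 .
\]
If $\E_e(\tau_\vartheta)=\infty$, then $P\tilde h=\tilde h$, and $\tilde h\equiv0$ by Lemma~\ref{lem-harnack}. Otherwise $P\tilde h>0$, because $h(e)>0$, and so $\tilde h\not\equiv0$. \qed

\section{Proof of Proposition~\ref{prop-slow}}\label{sec-prop}

\subsection{The walk without killing}
Let $(S(t))$ be the random walk on $\Z^d$ with step distribution $\mu$, and put $F(w)=\P_0(S(t)=w\text{ for some }t\geq1)$. We study the decay rate of $F$ by subadditivity, as is usual for Lyapunov exponents (see Zerner~\cite{Zerner}). Under exponential moment conditions, the link between this rate and the set $\{R\leq1\}$ goes back to Ney and Spitzer~\cite{NS}.

\begin{lemma}\label{lem-free}
Under (C0)--(C2), $\frac1n\log F(nw)\to0$ for every $w\in\Z^d$.
\end{lemma}

\begin{proof}
We have $F(y-x)\geq Q(x,y)>0$ for $x,y\in E$, so $F>0$ on $E-E=\Z^d$. By the strong Markov property, $-\log F$ is subadditive. Hence
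\[
\rho(x)=-\lim_{n\to\infty}\frac1n\log F(nx)
\]
exists, and $0\leq\rho\leq-\log F$. The function $\rho$ is subadditive, hence Lipschitz, and $\rho(nx)=n\rho(x)$ for integers $n\geq0$. By homogeneity and continuity it extends to a sublinear function on $\R^d$.

Fix $w$. By the Hahn--Banach theorem there is $\alpha\in\R^d$ with $\langle\alpha,\cdot\rangle\leq\rho$ and $\langle\alpha,w\rangle=\rho(w)$. For $n\geq1$ and $x\in\Z^d$, we get $\P_0(S(n)=x)e^{\langle\alpha,x\rangle}\leq F(x)e^{\rho(x)}\leq1$. So for every integer $r\geq1$,
\[
\Bigl(\sum_{|x|_\infty\leq r}\mu(x)e^{\langle\alpha,x\rangle}\Bigr)^n\leq\sum_{|x|_\infty\leq rn}\P_0(S(n)=x)e^{\langle\alpha,x\rangle}\leq(2rn+1)^d .
\]
Take $n$-th roots, and let $n\to\infty$ and then $r\to\infty$. This yields $R(\alpha)\leq1$. By (C2), $\alpha=0$, and so $\rho(w)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-slow}}
Fix $u\in E$ and $\eps>0$. By Lemma~\ref{lem-free} there is $m\geq1$ with $F(\pm mu)>e^{-\eps m}$. So there are finitely many first-passage paths of $(S(t))$ from $0$ to $mu$ whose total probability exceeds $e^{-\eps m}$, and likewise from $mu$ to $0$. Write each vertex $a$ of these paths as $a'-a''$ with $a',a''\in E$, and let $z\in E$ be the sum of all the $a''$. Translation by $z$ moves all these paths into $E$, so
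\[
Q(z,z+mu)>e^{-\eps m}\qquad\text{and}\qquad Q(z+mu,z)>e^{-\eps m}.
\]

For $x,y,v\in E$ we have $Q(x,y)\geq Q(x,v)Q(v,y)$ and $Q(x+v,y+v)\geq Q(x,y)$. Write $n=\ell m+r$ with $0\leq r<m$, and pass through the points $x+z+jmu$, $0\leq j\leq\ell$. For every $x\in E$ this gives
\[
Q(x,x+nu)\geq Q(0,z)\,e^{-\eps n}\,Q(z,ru),\qquad Q(x+nu,x)\geq Q(ru,z)\,e^{-\eps n}\,Q(z,0).
\]
The factors other than $e^{-\eps n}$ are bounded below by a positive constant independent of $x$ and $n$. Since $Q\leq1$ and $\eps$ is arbitrary, the proposition follows. \qed

\end{document}
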